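\documentclass{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\st}{\mathrm{st}}

\begin{document}
\title{Half-flat Structures and Decomposable Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cort\'es, Leistner, Sch\"afer and Schulte-Hengesbach showed that the
Hitchin flow of a half-flat structure on an arbitrary six-manifold, with
any real form of $\SL(3,\bC)$ as structure group, yields a parallel
$\G_2$- or $\G_2^*$-structure. We give a short proof in which the
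compatibility equations are preserved because of the Leibniz rule for a
product of three one-forms. It uses neither the variational theory of
the volume form nor diffeomorphism invariance, and it treats all
signatures in one calculation. The same argument covers the evolution of
nearly half-flat structures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A differential form is \emph{stable} if its value at each point has an
open orbit under the general linear group. Let $\w$ and $\rho$ be stable
forms of degrees two and three on a six-manifold $M$, which we orient by
$\w^3$. Put $\s=\frac12\w^2$ and let $\hat\rho$ be the dual three-form,
see \eqref{hat}. If
\[
\w\wedge\rho=0,\qquad \hat\rho\wedge\rho=\tfrac23\,\w^3,
\]
the pair is a normalised $H$-structure, where $H$ is $\SU(3)$,
$\SU(1,2)$ or $\SL(3,\bR)$. It is \emph{half-flat} if $\rho$ and $\s$
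are closed. Hitchin \cite[Theorem 8]{H1} proved, for compact $M$ and
$H=\SU(3)$, that the equations
\[
\dot\rho=d\w,\qquad \dot\s=d\hat\rho
\]
preserve all these conditions and lead to a metric with holonomy in
$\G_2$. Cort\'es, Leistner, Sch\"afer and Schulte-Hengesbach
\cite[Theorem 2.3]{CLSS} extended this to arbitrary $M$ and to all three
groups. The purpose of this paper is to simplify the proof of their
result, which is Theorem \ref{main} below.

The issue is the preservation of the two algebraic equations. Hitchin
identifies $\int_M\s_X\wedge\rho$ as the moment map of the
diffeomorphism group, where a subscript $X$ denotes the interior product
with a vector field. In \cite{CLSS} the integrand is shown to be
constant in time by means of the identity
\[
(d\hat\rho)_X\wedge\rho=\hat\rho\wedge(d\rho)_X .
\]
The proof of this identity given there has four ingredients: an
equivariant volume form obtained from the theory of prehomogeneous
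vector spaces, the calculation of its differential, a formula for its
Lie derivative, and an algebraic identity verified using the orbits of
$\SL(3,\bC)$ and $\SL(3,\bR)\times\SL(3,\bR)$
\cite[Proposition 1.4, Lemmas 1.6, 2.4, 2.5]{CLSS}. For the second
algebraic equation that paper refers to an argument in \cite{H1}
involving the Hessian of the volume form. Donaldson \cite[Lemma 1]{D}
also derives the above identity, for closed forms of complex type, from
the diffeomorphism invariance of the volume. The approaches of Conti
\cite{C}, by Cartan--K\"ahler theory, and of Stock \cite{S2}, through
$\mathrm{Spin}(7)$, construct Riemannian extensions of real analytic data.

We replace the four ingredients and the Hessian argument by one
observation. The form $\rho$ is a sum of two products of three one-forms,
and two derivations cannot affect all three factors of such a product.
This gives Lemma \ref{key}, after which each algebraic equation takes
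one line. The passage to dimension seven is shortened as well: in a
complex coframe all three cases become the standard $\G_2$-form, so no
real normal forms are needed (Proposition \ref{seven}). We quote only
the classical linear algebra of three-forms, stated in Section
\ref{facts}, and the criterion that a closed and coclosed stable
three-form in dimension seven is parallel. Both are also used in
\cite{CLSS}. In Theorem \ref{nearly} we recover the corresponding result
for nearly half-flat structures.

The six-forms which we differentiate are those considered by Hitchin,
and the idea of differentiating $\s_X\wedge\rho$ pointwise is taken from
\cite{CLSS}. That a curve of decomposable three-forms satisfies
$\alpha\wedge\dot\alpha=0$ is noted in \cite[Section 3.2]{H2}. Our
lemma applies the same reasoning to the operator
$\xi\mapsto(d\xi)_X$. In the almost complex case this amounts to the
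familiar fact that the differential of a $(3,0)$-form has no
$(1,3)$-part.

\section{Algebraic preliminaries}

\subsection{Stable three-forms}\label{facts}

We first recall the description of stable three-forms on an oriented
real six-dimensional vector space $V$ from \cite[Section 2]{H2}. A
three-form $\rho$ is stable if and only if
$\rho=\frac12(\alpha+\beta)$ for decomposable complex three-forms
$\alpha,\beta$ with $\alpha\wedge\beta\neq0$. These are unique up to
order. There are two open orbits. On the first, $\alpha$ and $\beta$ are
real, and we set $j=1$. On the second, $\beta=\bar\alpha$, and we set
$j=\ii$. Let $\ve=j^2$. The \emph{dual form} $\hat\rho$ is the real
three-form given by
\begin{equation}\label{hat}
\alpha=\rho+j\hat\rho,\qquad \beta=\rho-j\hat\rho,\qquad
\hat\rho\wedge\rho=\tfrac{1}{2j}\,\alpha\wedge\beta>0,
\end{equation}
where the inequality fixes the order of $\alpha$ and $\beta$. It depends
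smoothly on $\rho$. We have $V^*\otimes\bC=A\oplus B$, where $A$ and $B$
are spanned by the factors of $\alpha$ and $\beta$. The real endomorphism
$J_\rho$ acts by pullback as $j$ on $A$ and as $-j$ on $B$. Thus
$J_\rho^2=\ve\,\mathrm{id}$ and $J_\rho^*\rho=\hat\rho$, in agreement
with the conventions of \cite{CLSS}.

In dimension seven we use the following facts, see \cite{B,Ha,H2}. A
real three-form $\vf$ is stable if and only if the symmetric form
$(v,w)\mapsto\vf_v\wedge\vf_w\wedge\vf$ is non-degenerate. Its metric
$g_\vf$ and volume form $\nu$ are then the unique real solution of
\begin{equation}\label{metric}
\vf_v\wedge\vf_w\wedge\vf=6\,g_\vf(v,w)\,\nu,\qquad
\det g_\vf=\nu^{\otimes2}.
\end{equation}
The stabiliser of $\vf$ is $\G_2$ if $g_\vf$ is positive definite.
Otherwise $g_\vf$ has signature $(3,4)$ and the stabiliser is $\G_2^*$.
For a basis of one-forms $e^1,\dots,e^7$, put
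\begin{gather*}
\w_\st=e^{12}+e^{34}+e^{56},\\
\rho_\st=e^{135}-e^{146}-e^{236}-e^{245},\qquad
\hat\rho_\st=e^{246}-e^{136}-e^{145}-e^{235}.
\end{gather*}
The standard $\G_2$-form $\vf=\w_\st\wedge e^7+\rho_\st$ satisfies
\begin{equation}\label{standard}
g_\vf=\sum_{k=1}^7(e^k)^2,\qquad \nu=e^{1234567},\qquad
*\vf=\tfrac12\w_\st^2-\hat\rho_\st\wedge e^7 .
\end{equation}

\subsection{A common basis for the real forms of $\SL(3,\bC)$}

Let $\w$ be a stable, that is non-degenerate, two-form on $V$. We orient
$V$ by $\w^3$ and write $\s=\frac12\w^2$. For a stable three-form
$\rho$, consider the equations
\begin{align}
\w\wedge\rho&=0,\label{comp}\\
\hat\rho\wedge\rho&=\tfrac23\,\w^3.\label{norm}
\end{align}
If both hold, we call $(\w,\rho)$ a \emph{normalised pair} and
$g=\ve\,\w(\cdot,J_\rho\cdot)$ its metric.

\begin{lemma}\label{basis}
Equation \eqref{comp} implies $\w\wedge\hat\rho=0$. For a normalised
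pair there are bases $a^1,a^2,a^3$ of $A$ and $b^1,b^2,b^3$ of $B$ such
that
\[
\alpha=a^{123},\qquad \beta=b^{123},\qquad
\w=-\tfrac j2\sum a^k\wedge b^k,\qquad g=\sum a^k\cdot b^k,
\]
where $a\cdot b=\frac12(a\otimes b+b\otimes a)$.
\end{lemma}

\begin{proof}
Let $\w^A$ and $\w^B$ be the components of $\w$ in $\Lambda^2A$ and
$\Lambda^2B$. Then $2\,\w\wedge\rho=\w^A\wedge\beta+\w^B\wedge\alpha$,
so \eqref{comp} means $\w^A=\w^B=0$. Hence
$\w\wedge\alpha=\w\wedge\beta=0$, which gives the first claim.

Choose any factorisation $\alpha=a^{123}$ and define $b^k\in B$ by the
stated formula for $\w$. The $b^k$ form a basis because $\w$ is
non-degenerate. Since $\frac23\w^3=\frac1{2j}\,\alpha\wedge b^{123}$,
equations \eqref{hat} and \eqref{norm} give $\beta=b^{123}$. The formula
for $g$ follows from the definition of $J_\rho$.
\end{proof}

For $\ve=1$ the bases can be taken real, so $g$ has signature $(3,3)$
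and the stabiliser $H$ of the pair is $\SL(3,\bR)$. For $\ve=-1$ we have
$b^k=\sum h_{kl}\bar a^l$ with $h$ Hermitian and $\det h=1$, so $g$ has
signature $(6,0)$ or $(2,4)$ and $H$ is $\SU(3)$ or $\SU(1,2)$. In
particular, the signature determines $H$. We write $G=\G_2$ if
$H=\SU(3)$ and $G=\G_2^*$ in the other two cases.

\subsection{Passage to the real forms of $\G_2^\bC$}

\begin{Prop}\label{seven}
Let $(\w,\rho)$ be a normalised pair on $V$ and let $t$ be the
coordinate on the second summand of $V\oplus\bR$. Then
$\vf=\w\wedge dt+\rho$ is stable with stabiliser $G$, and
\[
g_\vf=g-\ve\,dt^2,\qquad *\vf=\ve\,(\hat\rho\wedge dt-\s).
\]
\end{Prop}

\begin{proof}
Let $u=-\ii j$, so that $u^2=u^{-2}=-\ve$. Using Lemma \ref{basis},
define a basis of complex one-forms by
\[
a^k=e^{2k-1}-\ii e^{2k},\qquad b^k=e^{2k-1}+\ii e^{2k},\qquad e^7=u\,dt .
\]
Then $\w=u\,\w_\st$, $\alpha=\rho_\st+\ii\hat\rho_\st$ and
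$\beta=\rho_\st-\ii\hat\rho_\st$. Thus $\rho_\st=\rho$,
$\hat\rho_\st=u\hat\rho$, and $\vf$ is the standard form in this basis.
That \eqref{standard} solves \eqref{metric} and gives the Hodge dual is
a statement of multilinear algebra which holds equally in a complex
basis, all operations being extended complex linearly. The tensors
\[
\sum(e^k)^2=g-\ve\,dt^2,\qquad e^{1234567}=-\tfrac{\ve}{6}\,\w^3\wedge dt
\]
are real and non-degenerate. Hence $\vf$ is stable, they are its metric
and volume form, and the stabiliser is $G$. Finally,
$*\vf=u^{-2}\s-u^2\hat\rho\wedge dt$.
\end{proof}

\section{The Hitchin flow}

\subsection{From half-flat to parallel structures}

Let $M$ be a six-manifold and $I$ an interval. All families of forms are
smooth on $M\times I$. We write $d$ and $\check d$ for the exterior
derivatives on $M$ and $M\times I$, and a dot for $\partial_t$. A
\emph{normalised $H$-structure} is a pair
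$(\w,\rho)\in\Omega^2M\times\Omega^3M$ which at each point is a
normalised pair with stabiliser $H$. It is \emph{half-flat} if
$d\rho=0$ and $d\s=0$.

We shall use the classical criterion that a stable three-form $\vf$ on a
seven-manifold is parallel for the Levi-Civita connection of $g_\vf$ if
and only if $\vf$ and $*\vf$ are closed. See \cite{FG} and, for both
signatures, \cite[Theorem 4.1]{Gr} and \cite{B}.

\begin{theorem}[{\cite[Theorem 2.3]{CLSS}}]\label{main}
Let $H$ be $\SU(3)$, $\SU(1,2)$ or $\SL(3,\bR)$. Suppose that a family
$(\w(t),\rho(t))_{t\in I}$ of stable forms on $M$ solves
\begin{equation}\label{flow}
\dot\rho=d\w,\qquad \dot\s=d\hat\rho
\end{equation}
and is a half-flat normalised $H$-structure at some time $t_0$. Then it
is a half-flat normalised $H$-structure at every time. The form
$\vf=\w\wedge dt+\rho$ is a parallel $G$-structure on $M\times I$, and
its metric
\begin{equation}\label{gphi}
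g_\vf=g(t)-\ve\,dt^2
\end{equation}
has holonomy contained in $G$.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{key}
Let $\rho$ be a family of stable three-forms on an oriented
six-manifold. Let $P$ be either $\partial_t$ or the operator
$\xi\mapsto(d\xi)_X$ for a vector field $X$. Then
\[
P\hat\rho\wedge\rho=\hat\rho\wedge P\rho .
\]
\end{lemma}

\begin{proof}
The spaces $A=\{a\mid a\wedge\alpha=0\}$ have constant dimension and so
form a smooth bundle. Hence, locally on $M\times I$, we can write
$\alpha=a^1\wedge a^2\wedge a^3$ with smooth factors. As $P$ is composed
of at most two graded derivations, each term in the Leibniz expansion of
$P\alpha$ still contains one of the $a^k$ as a factor. Therefore
$\alpha\wedge P\alpha=0$, and likewise $\beta\wedge P\beta=0$. By
\eqref{hat},
\[
0=\alpha\wedge P\alpha-\beta\wedge P\beta
 =2j\,(\hat\rho\wedge P\rho-P\hat\rho\wedge\rho).\qedhere
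\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By continuity, the orientation given by $\w^3$ and the sign $\ve$ do not
depend on $t$. Since $\dot\rho$ and $\dot\s$ are exact, $\rho$ and $\s$
remain closed.

Let $X$ be a vector field on $M$. Using \eqref{flow}, Lemma \ref{key}
and $\s_X=\w_X\wedge\w$, we find
\begin{equation}\label{first}
\partial_t(\s_X\wedge\rho)=(d\hat\rho)_X\wedge\rho+\s_X\wedge d\w
=\hat\rho\wedge(d\rho)_X+\w_X\wedge d\s=0 .
\end{equation}
Thus $\w_X\wedge\w\wedge\rho$ vanishes for all $t$, as it does at $t_0$.
Every covector is of the form $\w_X$, so $\w\wedge\rho=0$. By Lemma
\ref{basis}, also $\w\wedge\hat\rho=0$. Now Lemma \ref{key} with
$P=\partial_t$ and \eqref{flow} give
\begin{equation}\label{second}
\partial_t\bigl(\hat\rho\wedge\rho-\tfrac23\w^3\bigr)
=2\,\hat\rho\wedge\dot\rho-2\,\dot\s\wedge\w
=-2\,d(\hat\rho\wedge\w)=0 .
\end{equation}
So the pair is normalised for all $t$. The signature of $g(t)$, and
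with it $H$, is constant by continuity. This proves the first assertion.

By Proposition \ref{seven}, $\vf$ is a $G$-structure with metric
\eqref{gphi}, and
\begin{equation}\label{closed}
\check d\vf=d\rho+(d\w-\dot\rho)\wedge dt,\qquad
\ve\,\check d{*\vf}=(d\hat\rho-\dot\s)\wedge dt-d\s .
\end{equation}
Both expressions vanish. Hence $\vf$ is parallel, and the holonomy group
lies in its stabiliser.
\end{proof}

\subsection{Remark on the normalisation}

In \cite{CLSS} the three-form of an $H$-structure is taken up to a
constant factor, so that $\hat\rho\wedge\rho=\frac c3\w^3$ with a
constant $c>0$. Our choice $c=2$ loses nothing. Rescaling $\rho$ by a
constant preserves half-flatness, so every half-flat structure has a
normalised representative. Moreover, the conclusion of the theorem
forces this choice. Indeed, if $c=2r^6$ at $t_0$, with $r>0$, then
$(r^2\w,\rho)$ is normalised, and Proposition \ref{seven} applied to
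$\vf=r^2\w\wedge r^{-2}dt+\rho$ gives
\[
g_\vf=r^2g-\ve\,r^{-4}dt^2
\]
at $t_0$. This agrees with \eqref{gphi} only for $c=2$. For other values
of $c$, our proof still shows that $d\rho$, $d\s$ and $\w\wedge\rho$
remain zero and that $\hat\rho\wedge\rho-\frac23\w^3$ is independent
of $t$.

\subsection{From nearly half-flat to nearly parallel structures}

An $H$-structure is \emph{nearly half-flat} if $d\rho=\lambda\s$ for a
constant $\lambda\ne0$. The next result is \cite[Theorem 2.12]{CLSS},
where this equation is used to express $\w$ through $\rho$. The compact
Riemannian case is due to Stock \cite{S1}.

\begin{theorem}\label{nearly}
Let $\lambda\neq0$. Suppose that a family $(\w(t),\rho(t))_{t\in I}$ of
stable forms on $M$ solves
\[
d\rho=\lambda\s,\qquad \dot\rho=d\w+\lambda\hat\rho
\]
and is a normalised $H$-structure at some time. Then it is one at every
time, and $\vf=\w\wedge dt+\rho$ is a nearly parallel $G$-structure,
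with $\check d\vf=-\ve\lambda\,{*\vf}$.
\end{theorem}

\begin{proof}
Applying $d$ to the two equations gives $d\s=0$ and
$\dot\s=d\hat\rho$. The calculation \eqref{first} becomes
\[
\partial_t(\s_X\wedge\rho)
=\lambda\,\hat\rho\wedge\s_X+\lambda\,\s_X\wedge\hat\rho=0,
\]
and \eqref{second} is unchanged because $\hat\rho\wedge\hat\rho=0$. As
before, the pair remains a normalised $H$-structure. By \eqref{closed}
and Proposition \ref{seven},
$\check d\vf=\lambda(\s-\hat\rho\wedge dt)=-\ve\lambda\,{*\vf}$.
\end{proof}

\begin{thebibliography}{CLSS}

\bibitem[B]{B} R.~L. Bryant, \emph{Metrics with exceptional holonomy},
Ann. of Math. (2) \textbf{126} (1987), 525--576.

\bibitem[C]{C} D. Conti, \emph{Embedding into manifolds with torsion},
arXiv:0812.4186.

\bibitem[CLSS]{CLSS} V. Cort\'es, T. Leistner, L. Sch\"afer and
F. Schulte-Hengesbach, \emph{Half-flat structures and special holonomy},
arXiv:0907.1222.

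\bibitem[D]{D} S. Donaldson, \emph{Remarks on $G_2$-manifolds with
boundary}, arXiv:1802.09694.

\bibitem[FG]{FG} M. Fern\'andez and A. Gray, \emph{Riemannian manifolds
with structure group $G_2$}, Ann. Mat. Pura Appl. (4) \textbf{132}
(1982), 19--45.

\bibitem[Gr]{Gr} A. Gray, \emph{Vector cross products on manifolds},
Trans. Amer. Math. Soc. \textbf{141} (1969), 465--504.

\bibitem[Ha]{Ha} F.~R. Harvey, \emph{Spinors and calibrations}, Academic
Press, Boston, 1990.

\bibitem[H1]{H1} N. Hitchin, \emph{Stable forms and special metrics},
Contemp. Math. \textbf{288} (2001), 70--89, arXiv:math/0107101.

\bibitem[H2]{H2} N. Hitchin, \emph{The geometry of three-forms in six
dimensions}, J. Differential Geom. \textbf{55} (2000), 547--576. Cited
in the extended version \emph{The geometry of three-forms in six and
seven dimensions}, arXiv:math/0010054.

\bibitem[S1]{S1} S. Stock, \emph{Lifting $SU(3)$-structures to nearly
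parallel $G_2$-structures}, J. Geom. Phys. \textbf{59} (2009), 1--7.

\bibitem[S2]{S2} S. Stock, \emph{Gauge deformations and embedding
theorems for special geometries}, arXiv:0909.5549.

\end{thebibliography}

\end{document}
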